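\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal volume and roots of Ehrhart polynomials]
{Short proofs on minimal volume and the roots of Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bey, Henk and Wills found the least volume of a lattice $n$-polytope with a
given number of interior lattice points. For the minimizer with one interior
point they proved that the roots of the Ehrhart polynomial have real part
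$-1/2$, and that the largest has norm $n(n+2)/(2\pi)+o(n)$. We give short,
self-contained proofs of both theorems. The volume bound comes from counting
the facets of a single polytope. The imaginary part of the largest root is the
inradius of a polygon of perimeter $(n+1)^2$, and comparing this polygon with
two circles determines it up to $2\pi$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We write $\mathcal{P}^n$, $n\geq 1$, for the family of $n$-dimensional convex
polytopes in $\R^n$ with vertices in $\Z^n$, and $\LE(S)=\#(S\cap\Z^n)$ for
$S\subset\R^n$. Two members of $\mathcal{P}^n$ are unimodularly equivalent if
an affine bijection preserving $\Z^n$ maps one onto the other. Each
$P\in\mathcal{P}^n$ contains a lattice $n$-simplex, so $\vol(P)\geq 1/n!$. By a
theorem of Ehrhart \cite{ehrhart} there is a polynomial $\LE(s,P)$ of degree
$n$ whose value at each positive integer $k$ is $\LE(kP)$.

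Let $e_1,\dots,e_n$ be the standard basis, let $\one=e_1+\dots+e_n$, and for
integers $l\geq 0$ put
\[
  S_n(l)=\conv\{e_1,\dots,e_n,-l\,\one\}.
\]
Our subject is the pair of theorems on these simplices due to Bey, Henk and
Wills \cite{bhw}. The first says that they minimize volume.

\begin{theorem}[{\cite[Theorem 1.2]{bhw}}]\label{thm:volume}
If $P\in\mathcal{P}^n$ has exactly $l$ interior lattice points, then
\begin{equation}\label{eq:volume}
  n!\,\vol(P)\geq n\,l+1.
\end{equation}
For every $l$ the simplex $S_n(l)$ has $l$ interior lattice points and attains
the bound. For $l=1$ it is the only such polytope up to unimodular equivalence.
\end{theorem}

Inequality \eqref{eq:volume} is a consequence of Hibi's lower bound theorem
\cite{hibi}. The direct proof in \cite{bhw} inserts the interior lattice points
one by one into a subdivision of $P$. It locates the new point in a $j$-face,
finds $n-j+1$ cells sharing that face, cuts each of them into at least $j+1$
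parts, and uses $j(n-j+1)\geq n$. Duong \cite{duong} supplied the details for
triangulations. The same count appears in the elementary proof, by Sainose,
Hamano, Emura and Hibi \cite{sheh}, of a stronger inequality involving the
boundary lattice points.

We keep the insertion but simplify the count: we fix one cell containing the
new point, and each of its facets accounts for a piece. The dimension $j$ never
occurs, and there is no need to show that the cells meet face to face. The step
of passing through a facet to a neighbouring cell is also used by Duong.

The second theorem shows that roots of Ehrhart polynomials can have norm of
order $n^2$, which is the largest possible order by a result of Braun
\cite{braun}. We prove it with explicit bounds.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{bhw}}]\label{thm:roots}
The polynomial $\LE(s,S_n(1))$ has $n$ distinct roots, all with real part
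$-1/2$. A root $\alpha_n$ of maximal norm satisfies
\[
  \frac{(n+1)^2}{2\pi}-2\pi<\Bigl|\alpha_n+\frac12\Bigr|
  \leq\frac{(n+1)^2}{2\pi}.
\]
In particular, $|\alpha_n+1/2|=n(n+2)/(2\pi)+O(1)$ as $n\to\infty$.
\end{theorem}

In \cite{bhw} the error term is $o(n)$, and Braun and Develin \cite{bd} record
the result with $O(1)$. The proof in \cite{bhw} obtains the polynomial from
Hibi's theorem and places its roots on the line by a theorem of
Rodriguez-Villegas \cite{rv}. It then derives an equation for a sum of angles,
which it solves asymptotically by expanding the inverse cotangent in a power
series. The same method is followed in \cite{bd}. Hibi, Higashitani and Ohsugi
\cite{hho} locate the roots of such polynomials in even degree by comparing
absolute values, and then use the angle sum to show that the roots are distinct.

Of these ingredients we need only the angle sum, which we take from \cite{bhw}.
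The polynomial comes from a direct count that is presumably folklore. The
monotonicity argument of \cite{hho}, familiar from the Hermite--Biehler
theorem, already produces all $n$ roots, so no separate argument is needed to
put them on the line. The asymptotic analysis is replaced by adding up $n+1$
instances of $\theta\cos\theta\leq\sin\theta\leq\theta$. This is Archimedes'
comparison of a polygon with a circle, and it explains the constant $2\pi$ (see
Remark \ref{rem:polygon}).

Section \ref{sec:volume} contains the proof of Theorem \ref{thm:volume} and
Section \ref{sec:roots} that of Theorem \ref{thm:roots}. The two sections are
independent, and neither uses any of the results cited above.

\section{Dissections and interior lattice points}\label{sec:volume}

A \emph{dissection} of $P\in\mathcal{P}^n$ is a finite family of polytopes in
$\mathcal{P}^n$, called pieces, with disjoint interiors and union $P$. If $y$
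is a lattice point of a piece $Q$, then $Q$ is dissected by the pyramids
$\conv(\{y\}\cup F)$, where $F$ runs over the facets of $Q$ that miss $y$. We
call this \emph{splitting $Q$ at $y$}. There are at least two such pyramids
unless $y$ is a vertex of $Q$.

\begin{lemma}\label{lem:split}
Let $y\in\inter P$ be a lattice point that is not a vertex of any piece of a
given dissection of $P$. If all pieces containing $y$ are split at $y$, the
number of pieces grows by at least $n$.
\end{lemma}

\begin{proof}
Fix a piece $Q$ containing $y$. Suppose that $p$ of its facets miss $y$ and $q$
contain $y$, so that $p+q\geq n+1$. Splitting $Q$ adds $p-1$ pieces, and
splitting any other piece containing $y$ adds at least one. It is therefore
enough to find $q$ other pieces containing $y$.

Let $B\subset P$ be an open ball around $y$ that meets only pieces containing
$y$. For each facet $F\ni y$ of $Q$ pick a point $x_F\in B$ in the relative
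interior of $F$. Being a limit of points of $B\setminus Q$, it lies in a piece
$Q_F\neq Q$, and $y\in Q_F$ by the choice of $B$. For $F\neq F'$ the midpoint
of $x_F$ and $x_{F'}$ is interior to $Q$ and so lies in no other piece. By
convexity, $Q_F\neq Q_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Start with the dissection $\{P\}$ and apply Lemma \ref{lem:split} to the $l$
interior lattice points in turn. This is allowed, because a vertex of a piece
is always a vertex of $P$ or a point used earlier. We end with at least $nl+1$
pieces, each of volume at least $1/n!$, which gives \eqref{eq:volume}.

For $S_n(l)$ we have
$n!\,\vol(S_n(l))=\det(e_1+l\one,\dots,e_n+l\one)=nl+1$. If $l\geq1$, the
origin is an interior point, and hence so are the $l$ points
$0,-\one,\dots,-(l-1)\one$. By \eqref{eq:volume}, $S_n(l)$ never has more than
$l$ interior lattice points.

Finally, let $0\in\inter P$ and $n!\,\vol(P)=n+1$. Splitting $P$ at $0$ gives
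one pyramid for each facet. So $P$ is a simplex $\conv\{v_0,\dots,v_n\}$ and
all $n+1$ pyramids have volume $1/n!$. In particular, $v_1,\dots,v_n$ is a
basis of $\Z^n$. The barycentric coordinates of $0$ are proportional to these
volumes, so $v_0=-(v_1+\dots+v_n)$. The unimodular linear map with
$v_i\mapsto e_i$, $1\leq i\leq n$, thus takes $P$ to $S_n(1)$.
\end{proof}

\section{The roots for the simplex $S_n(1)$}\label{sec:roots}

We first count lattice points.

\begin{lemma}\label{lem:count}
$\displaystyle \LE(s,S_n(1))=\binom{s+n+1}{n+1}-\binom{s}{n+1}$.
\end{lemma}

\begin{proof}
Each $z\in\Z^n$ is uniquely of the form $x_1e_1+\dots+x_ne_n-x_0\one$ with
integers $x_i$ and $\min\{x_0,\dots,x_n\}=0$. All its representations with
non-negative real coefficients arise by adding the same $t\geq0$ to every
$x_i$. So $z\in k\,S_n(1)$ if and only if $x_0+\dots+x_n\leq k$. This
inequality has $\binom{k+n+1}{n+1}$ solutions in non-negative integers, and we
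must discard the $\binom{k}{n+1}$ solutions in positive integers.
\end{proof}

The leading terms cancel, so this polynomial has degree at most $n$. It is not
zero, since its value at $0$ is $1$.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
For $b\in\R$ and $m=0,\dots,n$ write
\[
  b+\ii\,\bigl(m+\tfrac12\bigr)=r_m\,\mathrm{e}^{\ii\theta_m},
  \qquad r_m>0,\quad 0<\theta_m<\pi,
\]
and let $\varphi(b)=\theta_0+\dots+\theta_n$. At $s=-1/2+\ii b$ we have
$s-m=\ii\,r_m\mathrm{e}^{\ii\theta_m}$ and
$s+m+1=\ii\,r_m\mathrm{e}^{-\ii\theta_m}$. Hence Lemma \ref{lem:count} gives
\[
  (n+1)!\,\LE(s,S_n(1))=\prod_{m=0}^n(s+m+1)-\prod_{m=0}^n(s-m)
  =2\,\ii^{\,n}\,r_0\cdots r_n\,\sin\varphi(b).
\]
As $b$ runs through $\R$, each $\theta_m$ decreases continuously and strictly
from $\pi$ to $0$. So there are $b_1>\dots>b_n$ with $\varphi(b_k)=k\pi$. The
$n$ numbers $-1/2+\ii b_k$ are roots, and therefore they are all the roots.
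Since the polynomial is real, they are symmetric about the real axis, and thus
$|\alpha_n+1/2|=b_1\geq0$.

Now let $b=b_1$, so that $0<\theta_m\leq\pi/2$. Multiplying
$\theta_m\cos\theta_m\leq\sin\theta_m\leq\theta_m$ by $r_m$ and using
$r_m\leq r_n$, we get
\[
  b\,\theta_m\leq m+\tfrac12\leq r_n\,\theta_m .
\]
The angles add up to $\pi$ and the middle terms to $(n+1)^2/2$. Hence
\begin{equation}\label{eq:circles}
  2\pi\,b\leq(n+1)^2\leq2\pi\,r_n .
\end{equation}
With $R=(n+1)^2/(2\pi)$ this reads $b\leq R\leq r_n$. Consequently
\[
  R\,(R-b)\leq R^2-b^2\leq r_n^2-b^2=\bigl(n+\tfrac12\bigr)^2<2\pi R,
\]
and so $R-2\pi<b\leq R$.
\end{proof}

We close with two remarks that are not needed for the proof.

\begin{remark}\label{rem:polygon}
Let $n\geq2$ and $b=b_1$. For each $m$ take two right triangles with legs $b$
and $m+1/2$, and join them along the hypotenuse to form a kite. As
$2\theta_0+\dots+2\theta_n=2\pi$, these kites fit together around a point. They
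form a polygon with sides $2,4,\dots,2n$ and $n+1$, circumscribed about a
circle of radius $b$ and contained in the concentric disc of radius $r_n$. Its
perimeter is $(n+1)^2$, and \eqref{eq:circles} says that this lies between the
circumferences of the two circles. For example,
$\LE(s,S_2(1))=\frac32s^2+\frac32s+1$ has the roots
$-1/2\pm\ii\sqrt{15}/6$, and $\sqrt{15}/6$ is the inradius of the triangle with
sides $2,3,4$. Computing the inradius of a circumscribed polygon from its
tangent lengths is a classical topic, see for instance \cite{bs}.
\end{remark}

\begin{remark}
The same argument applies to the other roots. For $1\leq k\leq(n+1)/2$ we have
$\varphi(0)=(n+1)\pi/2\geq k\pi$, and so $b_k\geq0$. Repeating the last
paragraph of the proof with the angle sum $k\pi$ yields
\[
  \frac{(n+1)^2}{2\pi k}-2\pi k<b_k\leq\frac{(n+1)^2}{2\pi k}.
\]
\end{remark}

\end{document}
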